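\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\uh}{\hat u}
\newcommand{\xh}{\hat x}
\newcommand{\ph}{\hat p}
\newcommand{\bh}{\hat\beta}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathrm{d}}

\title[Newton's Method for Singular and Chattering Arcs]{Newton's Method for Optimal Control Problems with Singular and Chattering Arcs}
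\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shooting methods for control-affine problems converge quadratically provided that the sequence of bang and singular arcs is finite and is supplied by the user. We show that Newton's method, in the form of sequential quadratic programming, needs neither condition. For a scalar control and singular arcs of any intrinsic order, it converges quadratically under quadratic growth in Goh's norm, a qualification of the endpoint constraints and the strengthened generalized Legendre-Clebsch condition. The optimal control may chatter, and the initial control need only be weakly close to it. For arcs of order one the convergence is quadratic in $L^1$, and a regular bang-singular structure is identified in a single iteration. For several commuting inputs the order of convergence is at least $5/3$, and this estimate is uniform with respect to the mesh, up to the discretization error. An example shows that commutation cannot be dropped. The quadratic rate rests on Shadrin's theorem on spline projectors.
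\end{abstract}

\maketitle

\section{Introduction}

Singular arcs are usually computed to high accuracy by shooting. The approach goes back to Maurer \cite{Mau}. Aronna, Bonnans and Martinon \cite{ABM} gave it a theoretical basis by deriving local quadratic convergence from a second order sufficient condition. When the control is bounded, their analysis requires finitely many arcs, singular arcs of order one, and a jump of the control at each junction. Above all, the sequence of arcs must be known in advance. The switch point algorithm of Aghaee and Hager \cite{AH} needs similar information. In practice it is guessed from a preliminary discretization, see for instance \cite{PR,WCM}.

For singular arcs of order two there is in general no finite sequence to guess, since the junctions involve infinitely many switchings (Fuller \cite{Ful}, Zelikin and Borisov \cite{ZB}). This \emph{chattering} is a recognized obstacle to shooting, see Zhu, Tr\'elat and Cerf \cite{ZTC}. It can be removed by penalizing the total variation of the control \cite{CGPT}, at the price of changing the problem.

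Newton's method applied to the optimization problem itself takes no sequence of arcs as input. Its quadratic convergence is classical under the strong Legendre-Clebsch condition (Alt and Malanowski \cite{AM}), which never holds for control-affine problems. Bang-bang solutions are treated by Preininger, Scarinci and Veliov \cite{PSV}. The work closest to the present one is that of Felgenhauer \cite{Fel1,Fel2}, who used Goh's transformation to analyze a Newton-type method and a discretization for scalar controls with a bang-singular-bang structure, with emphasis on semilinear systems. We know of no superlinear convergence result that covers an arbitrary structure of arcs, or chattering.

The main result of this article is that Newton's method converges quadratically whatever the structure is. More precisely, we assume quadratic growth of the cost in the norm introduced by Goh and Dmitruk \cite{Goh,Dmi}, and a strict qualification of the endpoint constraints. These correspond to the hypotheses of Bonnans' theorem \cite{Bon} in nonlinear programming. For commuting inputs and singular arcs of intrinsic order $q$, we obtain convergence of order $2-1/(2q+1)$ (Theorem \ref{main1}). For a scalar control satisfying the strengthened generalized Legendre-Clebsch condition, we obtain order two for every $q$ (Theorem \ref{main2}). If the solution has a regular bang-singular structure, the first iterate already has the correct sequence of arcs (Theorem \ref{ident}). This supplies the information that the algorithm of \cite{ABM} requires.

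The proof has two parts. First, the cost and the constraints are smooth functions of the $q$-fold primitive of the control. This follows from a nonlinear form of Goh's transformation, familiar in impulsive control \cite{BR}. Newton's method is invariant under affine changes of variables, so the transformation is needed only in the analysis. The lower order is then obtained by the comparison argument of \cite{Bon}, and by an interpolation of the kind used by Dontchev and Hager \cite{DH} for state constraints. Second, order two requires a stability estimate in the uniform norm. We derive it from Shadrin's theorem \cite{Sha,PS}, which bounds spline projectors independently of the knots. The switching times play the role of the knots, and for this reason their number and position do not matter. The idea of applying this theorem to the faces of a polyhedron of derivative constraints is due to Lebair and Shen \cite{LS}, in shape-constrained regression.

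The article has the following plan. Sections \ref{SecPb} and \ref{SecAlg} describe the problem and the algorithm, and Section \ref{SecGoh} the transformation. Section \ref{SecSOC} discusses the second order conditions and states the main theorems. These are proved in Sections \ref{SecLQ} and \ref{SecScalar}. Section \ref{SecMesh} deals with discretized controls, Section \ref{SecEx} contains two examples, and Section \ref{SecConc} concludes.

\section{Statement of the Problem}\label{SecPb}

Let $\U$ be the set of measurable functions $u\colon[0,T]\to[-1,1]^m$. We call (P) the problem
\begin{gather}
J:=\varphi_0(x_0,x_T)\to\min,\notag\\
\dot x_t=f_0(x_t)+\sum_{i=1}^m u_{i,t}f_i(x_t),\qquad u\in\U,\label{state}\\
\eta(x_0,x_T)=0,\notag
\end{gather}
where $x_t\in\R^n$, $\eta$ takes values in $\R^d$, and all the data are of class $C^\infty$. Costates and multipliers are row vectors. Set
\[
H(x,u,p):=p\Big(f_0(x)+\sum_iu_if_i(x)\Big),\qquad \ell[\beta]:=\varphi_0+\beta\eta .
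\]
We fix a feasible pair $(\xh,\uh)$ that satisfies Pontryagin's principle in normal form. Thus there are $\bh$ and $\ph$ with
\[
-\dot{\ph}=H_x(\xh,\uh,\ph),\qquad \ph_0=-D_{x_0}\ell[\bh],\qquad \ph_T=D_{x_T}\ell[\bh],
\]
and the \emph{switching function} $\Phi_i:=\ph f_i(\xh)$ satisfies $\uh_i=-\operatorname{sign}\Phi_i$ a.e.\ on $\{\Phi_i\ne0\}$.

With the Lie bracket $[f,g]:=g'f-f'g$, define $g_i^0:=f_i$ and $g_i^{j+1}:=[g_i^j,f_0]$.

\begin{assumption}\label{Aorder}
For some integer $q\ge1$, the vector fields $g_i^j$, with $1\le i\le m$ and $0\le j\le q-1$, commute with each other.
\end{assumption}

For a scalar control this always holds with $q=1$. In general, by the Jacobi identity, it is the classical requirement that the control appear in no derivative of the switching function of order less than $2q$. The coefficient of $u$ in the derivative of order $2q$ is $(-1)^qR$, where
\[
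R_t:=\big(\ph_t[g_i^{q-1},g_l^{q}](\xh_t)\big)_{i,l}.
\]
The matrix $R$ is Lipschitz in $t$. Since $\dot\Phi_i=-\ph g_i^1(\xh)$, we have $\Phi\in W^{2,\infty}$. A zero $\tau$ of $\Phi_i$ is called \emph{simple} if $0<\tau<T$ and $\dot\Phi_{i,\tau}\ne0$.

Errors will be measured through primitives of the control. Put $T':=T+1$. For $v\in L^\infty(0,T;\R^m)$, extended by zero, let $I^qv$ be its $q$-fold primitive on $[0,T']$ with zero initial data. To a pair $(x_0,u)$ we associate
\[
y^j:=I^{j+1}(u-\uh)\quad(0\le j<q),\qquad Y:=y^{q-1},\qquad \om:=(x_0-\xh_0,Y).
\]
Let $K:=\{I^q(u-\uh):u\in\U\}$ and $\K:=\R^n\times K$. The set $\K$ is convex, and the nominal pair corresponds to $\om=0$.

\medskip
\noindent\textbf{Notation:} For $s\in\{2,\infty\}$, $E_s$ is the space of pairs $(z_0,Y)\in\R^n\times L^s(0,T';\R^m)$ such that $Y$ is a polynomial of degree less than $q$ on $(T,T')$. Its norm is $\|\cdot\|_s$, and $\la\cdot,\cdot\ra$ is the scalar product of $E_2$. The derivatives at $T$ of this polynomial form a vector $y_T$, which for $\om\in\K$ is $(y^j_T)_{j<q}$. For $s\in\{1,\infty\}$ we also use the norm
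\[
\|(z_0,Y)\|_{1,s}:=\|(z_0,Y)\|_\infty+\|\dot Y\|_{L^s},
\]
where the derivative is taken separately on $(0,T)$ and $(T,T')$. The letter $C$ denotes constants that do not depend on the iterates.

\medskip
For $q=1$, $\|\om\|_2^2$ is equivalent to the order function $\gamma=|x_0-\xh_0|^2+\int_0^T|y|^2\dd t+|y_T|^2$ of \cite{Dmi,ABDL,ABM}. Since $Y^{(q)}=u-\uh$ is bounded, the Gagliardo-Nirenberg inequalities give, for $\om\in\K$ near $0$,
\begin{equation}\label{interp}
\|\om\|_\infty\le C\|\om\|_2^{2q/(2q+1)},\qquad \max_j\|y^j\|_\infty\le C\|\om\|_\infty^{1/q}.
\end{equation}
Bounded closed subsets of $\K$ are compact in $E_\infty$. Moreover, $\om\to0$ if and only if $x_0\to\xh_0$ and $u\to\uh$ in the weak$^*$ topology. A small $\om$ therefore carries no information on the arcs of $u$.

\section{Newton's Algorithm}\label{SecAlg}

Fix a radius $\Delta>0$. Given $(x_0^k,u^k,\beta^k)$ with $u^k\in\U$, integrate \eqref{state} forward to obtain $x^k$. Integrate the costate equation backward from $p_T^k=D_{x_T}\ell[\beta^k]$ to obtain $p^k$. Evaluating all the data at $(x^k,u^k,p^k)$, consider the linear-quadratic problem
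\begin{equation}\tag{LQ$_k$}
\begin{aligned}
&D\varphi_0(z_0,z_T)+\tfrac12D^2\ell[\beta^k](z_0,z_T)^2\\
&\qquad+\tfrac12\int_0^T\big(z^\top H_{xx}z+2v^\top H_{ux}z\big)\dd t\to\min,\\
&\dot z=\Big(f_0'+\sum_iu_i^kf_i'\Big)z+\sum_iv_if_i,\qquad u^k+v\in\U,\\
&\eta+D\eta(z_0,z_T)=0,\qquad |z_0|+\max_t\Big|\int_0^tv\,\dd s\Big|\le\Delta .
\end{aligned}
\end{equation}
Take any solution and set $x_0^{k+1}:=x_0^k+z_0$ and $u^{k+1}:=u^k+v$. Let $\beta^{k+1}$ be any multiplier of the linearized endpoint constraint.

The last inequality in (LQ$_k$) only localizes a possibly nonconvex problem, and it will be inactive at the solution. The algorithm uses neither $q$, nor Lie brackets, nor any information on the arcs. We write $\om^k$ for the element of $\K$ associated with $(x_0^k,u^k)$, and
\begin{gather*}
e_s^k:=\|\om^k\|_s+|\beta^k-\bh|\quad(s=2,\infty),\\
e_u^k:=|x_0^k-\xh_0|+\|u^k-\uh\|_{L^1}+|\beta^k-\bh|.
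\end{gather*}

\section{The Transformation}\label{SecGoh}

For small $y=(y_i^j)_{1\le i\le m,\,0\le j<q}$, let $\Theta_y$ be the flow at time one of $\sum y_i^jg_i^j$. It is defined near the nominal trajectory. Let $F(\cdot,Y)$ be the pull-back of $f_0$ by the flow at time one of $\sum_iY_ig_i^{q-1}$.

\begin{lemma}\label{Lgoh}
For $\om\in\K$ near $0$, the solution of \eqref{state} is $x_t=\Theta_{y_t}(\xi_t)$, where
\begin{equation}\label{xi}
\dot\xi_t=F(\xi_t,Y_t)+\sum_i\uh_{i,t}f_i(\xi_t),\qquad \xi_0=x_0 .
\end{equation}
\end{lemma}

\begin{proof}
All the $y^j$ are uniformly small by \eqref{interp}. Since the fields commute, $x=\Theta_y(\xi)$ solves \eqref{state} if and only if
\[
\dot\xi=\Theta_y^*\Big(f_0+\sum_iu_if_i-\sum_{i,j}\dot y_i^jg_i^j\Big)(\xi).
\]
Commutation also gives $\Theta_y^*g_i^j=g_i^j$ for $j<q$. Hence, for $j\le q-2$, the derivative of $\Theta_y^*f_0$ with respect to $y_i^j$ is $\Theta_y^*[g_i^j,f_0]=g_i^{j+1}$. It follows that
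\[
\Theta_y^*f_0=F(\cdot,Y)+\sum_i\sum_{j\le q-2}y_i^jg_i^{j+1}.
\]
Substituting $\dot y^0=u-\uh$ and $\dot y^{j+1}=y^j$ yields \eqref{xi}.
\end{proof}

In particular $\|x-\xh\|_\infty\le C\|\om\|_\infty^{1/q}$. Equation \eqref{xi} makes sense for every small $\om\in E_\infty$, so we may define on a ball of $E_\infty$
\[
(\J,\G)(\om):=(\varphi_0,\eta)\big(x_0,\Theta_{y_T}(\xi_T)\big),\qquad \Lag(\om,\beta):=\J(\om)+\beta\G(\om).
\]
Near the nominal pair, (P) consists of minimizing $\J$ on $\K$ subject to $\G=0$. Gradients are taken with respect to $\la\cdot,\cdot\ra$. We write $\F''$ and $\F'''$ for the first two derivatives of a gradient $\nabla\F$. Set
\[
\hat g:=\nabla\Lag(0,\bh),\qquad \Q:=\Lag''(0,\bh),\qquad \A:=D\G(0).
\]
The usual formula for the first variation gives, for $\om\in\K$,
\[
\D(\om):=\la\hat g,\om\ra=\int_0^T\Phi\,(u-\uh)\,\dd t=\sum_i\int_0^T|\Phi_i|\,|u_i-\uh_i|\,\dd t\ge0 .
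\]

\begin{lemma}\label{Lest}
Let $\F$ be $\J$ or a component of $\G$. Then $\nabla\F$ is smooth from a ball of $E_\infty$ into $E_\infty$. If $\|\cdot\|$ is any of $\|\cdot\|_2$, $\|\cdot\|_\infty$, $\|\cdot\|_{1,1}$, $\|\cdot\|_{1,\infty}$, then for $\om\in\K$ near $0$,
\begin{gather*}
\|\nabla\F(\om)\|\le C,\qquad \|\F''(\om)a\|\le C\|a\|,\\
\|\F'''(\om)(a,b)\|\le C\big(\|a\|_\infty\|b\|+\|a\|\,\|b\|_\infty\big).
\end{gather*}
For the first two norms the last term may be omitted. Furthermore, extend $R$ by zero to $(T,T']$ and set $R(z_0,Y):=(0,RY)$. Then
\begin{equation}\label{split}
\Q=R+\C,\qquad \|\C a\|_{1,1}\le C\|a\|_2,\qquad \|\C a\|_{1,\infty}\le C\|a\|_\infty .
\end{equation}
In particular $\C$ is compact on $E_2$.
\end{lemma}

\begin{proof}
Let $\pi$ be the costate of \eqref{xi} associated with $\F$. Its final value is a smooth function of $(x_0,\xi_T,y_T)$. On $[0,T]$ the gradient equals $\pi_tF_Y(\xi_t,Y_t)$. Its remaining part is finite dimensional and depends smoothly on $(x_0,\xi_T,y_T,\pi_0)$. The pair $\zeta:=(\xi,\pi)$ is a smooth function of $\om\in E_\infty$ with values in $W^{1,\infty}$.

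For $a=(z_0,Y)$ put $\tilde a_t:=|Y_t|+\|a\|_2$. Differentiate the equations of $\xi$ and $\pi$ with respect to $\om$, and apply Gronwall's lemma forward and then backward. This gives
\begin{align*}
|(D\zeta\,a)_t|&\le C\|a\|_2,& |\tfrac{\dd}{\dd t}(D\zeta\,a)_t|&\le C\tilde a_t,\\
|D^2\zeta(a,b)_t|&\le C\|a\|_2\|b\|_2,& |\tfrac{\dd}{\dd t}D^2\zeta(a,b)_t|&\le C\tilde a_t\tilde b_t .
\end{align*}
By the chain rule, $|(\F''a)_t|\le C\tilde a_t$ and $|\F'''(a,b)_t|\le C\tilde a_t\tilde b_t$. For $\om\in\K$, the functions $\zeta$ and $Y$ are uniformly Lipschitz. Hence the time derivatives of these two expressions are bounded by $C(\tilde a+|\dot a|)$ and $C(\tilde a\tilde b+|\dot a|\tilde b+\tilde a|\dot b|)$, respectively. The stated bounds follow.

For the Lagrangian at $\om=0$ we have $\zeta=(\xh,\ph)$ and $\ph F_{YY}(\xh,0)=R$. The other terms of $\Q a$ are finite dimensional, or are Lipschitz multiples of $D\zeta\,a$. This proves \eqref{split}.
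\end{proof}

Taylor's formula now yields, for $\om\in\K$ near $0$,
\begin{equation}\label{taylor}
\begin{aligned}
\Lag(\om,\bh)&=\J(0)+\D(\om)+\tfrac12\la\Q\om,\om\ra+O(\|\om\|_\infty\|\om\|_2^2),\\
\G(\om)&=\A\om+O(\|\om\|_2^2).
\end{aligned}
\end{equation}

\section{Second Order Optimality Conditions}\label{SecSOC}

Let $B(r)$ be the closed ball of radius $r$ in $\R^d$. Define the compact convex sets
\[
\K_\eps:=\{\om\in\K:\ \|\om\|_2\le\eps,\ \D(\om)\le\eps^2\}.
\]

\begin{assumption}[Strict qualification]\label{Aqual}
There is $c>0$ such that $\A\K_\eps\supset B(c\eps)$ for all small $\eps>0$.
\end{assumption}

\begin{remark}
This holds if $\A$ maps onto $\R^d$ the span of the following directions:
\begin{itemize}
\item the variations $(z_0,0)$ of the initial state;
\item the variations $(0,I^qv)$ such that $\uh\pm v\in\U$;
\item the variations $(0,I^q(\delta_\tau\mathbf e_i))$ of a switching time, where $\tau$ is a simple zero of $\Phi_i$ and $\delta_\tau$ is the Dirac mass.
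\end{itemize}
Indeed, for each such direction $a$, the set $\K$ contains points $\pm\eps a+o(\eps)$ at which $\D=O(\eps^2)$, and one takes convex combinations of these. In particular the assumption holds when the constraints only fix the initial state.
\end{remark}

\begin{assumption}[Quadratic growth]\label{Agrowth}
There is $\rho_0>0$ such that $\J(\om)\ge\J(0)+\rho_0\|\om\|_2^2$ for all $\om\in\K$ near $0$ with $\G(\om)=0$.
\end{assumption}

The next lemma characterizes this property by a second order condition.

\begin{lemma}\label{Lsoc}
Under Assumptions \ref{Aorder} and \ref{Aqual}, quadratic growth holds if and only if there are $\rho,M>0$ such that
\begin{equation}\label{soc}
\D(\om)+\tfrac12\la\Q\om,\om\ra+M|\A\om|^2\ge\rho\|\om\|_2^2\quad\text{for all $\om\in\K$ near $0$.}
\end{equation}
\end{lemma}

\begin{proof}
Sufficiency follows from \eqref{taylor}. If \eqref{soc} fails, there are nonzero $\om_j\to0$ in $\K$ such that, with $\eps_j:=\|\om_j\|_2$,
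\begin{equation}\label{fail}
\D(\om_j)+\tfrac12\la\Q\om_j,\om_j\ra+j|\A\om_j|^2\le\eps_j^2/j .
\end{equation}
Since $\Q$ is bounded and $\D\ge0$, we get $\A\om_j=o(\eps_j)$. Lift to $\K_{\eps_j}$ the vertices of a regular simplex inscribed in $B(c\eps_j)$. This gives $c'>0$ and affine maps $S_j\colon B(c'\eps_j)\to\K_{\eps_j}$ with $\A S_j(r)=r$.

Fix $\theta\in(0,1/2)$. By \eqref{taylor},
\[
\G\big((1-\theta)\om_j+\theta S_j(r)\big)=\theta r+o(\eps_j),
\]
uniformly in $r$. For large $j$, Brouwer's theorem provides an $r$ for which the argument, call it $\om_j'$, is feasible. We have $\|\om_j'-\om_j\|_2\le2\theta\eps_j$ and $\D(\om_j')\le\D(\om_j)+\theta\eps_j^2$. Thus quadratic growth, \eqref{taylor} and \eqref{fail} imply
\[
\rho_0(1-2\theta)^2\eps_j^2\le\J(\om_j')-\J(0)\le C\theta\eps_j^2+o(\eps_j^2).
\]
This is false for small $\theta$.
\end{proof}

If $\Q$ is coercive on the kernel of $\A$ in $E_2$, then \eqref{soc} holds. For $q=1$ and a totally singular control this is the uniform positivity condition of \cite{ABM}. The following criterion, in the spirit of \cite{ABDL}, tests fewer directions.

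\begin{proposition}\label{Pssc}
Let $Z_i:=\{t\in[0,T]:\Phi_{i,t}=0\}$. Suppose that for every $t\in[0,T]$ the submatrix of $R_t$ with indices in $\{i:t\in Z_i\}$ is positive definite. Suppose also that $\la\Q a,a\ra>0$ for every nonzero $a=(z_0,Y)\in E_2$ such that $\A a=0$ and each $Y_i$, extended by zero to $t<0$, is a polynomial of degree less than $q$ on each component of $(-\infty,T')\setminus Z_i$. Then \eqref{soc} holds.
\end{proposition}

\begin{proof}
Otherwise take $\om_j$ as in \eqref{fail}, and let $a_j:=\om_j/\eps_j$ converge weakly to $a$ along a subsequence. Then $\A a=0$, $\limsup\la\Q a_j,a_j\ra\le0$ and $\D(\om_j)/\eps_j\to0$.

By the last relation, the $q$th derivative of the $i$th component of $a_j$ tends to $0$ in $L^1$, locally outside $Z_i$. Hence $a$ is one of the directions in the statement, and this component of $b_j:=a_j-a$ tends to $0$ in $L^2$, locally outside $Z_i$. A partition of unity and the hypothesis on $R$ give $\la Rb_j,b_j\ra\ge c_1\|b_j\|_2^2-o(1)$ with $c_1>0$. As $\C$ is compact,
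\[
\la\Q a_j,a_j\ra\ge\la\Q a,a\ra+c_1\|b_j\|_2^2-o(1).
\]
Therefore $a=0$ and $b_j\to0$, which contradicts $\|a_j\|_2=1$.
\end{proof}

We can now state the main results.

\begin{theorem}\label{main1}
Let Assumptions \ref{Aorder}, \ref{Aqual} and \ref{Agrowth} hold, and let $\Delta>0$ be small enough. Then there is $\delta>0$ such that, if $e_\infty^0\le\delta$, the algorithm is well defined and every sequence that it generates satisfies $e_\infty^k\to0$ and
\[
e_2^{k+1}\le C\,e_\infty^k\,e_2^k\le C'\,(e_2^k)^{2-\frac1{2q+1}}.
\]
\end{theorem}

\begin{assumption}[Strengthened generalized Legendre-Clebsch condition]\label{ALC}
The control is scalar, and $R_t>0$ at every zero of $\Phi$ that is not simple.
\end{assumption}

\begin{theorem}\label{main2}
If Assumption \ref{ALC} holds as well, then, for a possibly smaller $\delta$, Newton's method converges quadratically:
\[
e_\infty^{k+1}\le C\,(e_\infty^k)^2 .
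\]
If $q=1$, the controls converge quadratically in $L^1$:
\[
e_u^{k+1}\le C\,e_\infty^k\,e_u^k\le C'\,(e_u^k)^2 .
\]
\end{theorem}

Theorem \ref{main1} is proved in Section \ref{SecLQ}, and Theorem \ref{main2} in Section \ref{SecScalar}. Neither theorem restricts the number of arcs, the behavior at junctions, or the saturation of a singular control. Strict complementarity is not assumed.

\section{The Linear-quadratic Subproblem}\label{SecLQ}

Fix $k$, write $e_s:=e_s^k$, and set
\begin{gather*}
\A_k:=D\G(\om^k),\qquad \Q_k:=\Lag''(\om^k,\beta^k),\\
r:=\A_k\om^k-\G(\om^k),\qquad \psi:=\nabla\Lag(\om^k,\bh)-\hat g-\Q_k\om^k .
\end{gather*}
Lemma \ref{Lest} and Taylor's formula give, in each of the four norms of that lemma,
\begin{equation}\label{res}
\|\psi\|\le Ce_\infty\|\om^k\|,\qquad \|(\Q_k-\Q)a\|\le C\big(e_\infty\|a\|+\|\om^k\|\,\|a\|_\infty\big).
\end{equation}
The last term may be omitted for $\|\cdot\|_2$ and $\|\cdot\|_\infty$. Similarly,
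\begin{equation}\label{res2}
|r|\le C\|\om^k\|_2^2,\qquad |(\A_k-\A)a|\le Ce_\infty\|a\|_2 .
\end{equation}

The objective of (LQ$_k$) is the first variation of the cost plus one half of the second variation of the Lagrangian, both regarded as functions of $(x_0,u)$. The map $(x_0,u)\mapsto\om$ is affine, so these variations can be computed from $\J$ and $\Lag$. Take the new iterate $\om$ as unknown, and add $\bh\A_k\om$ to the objective, which changes it by a constant on the feasible set. Apart from the localization, (LQ$_k$) becomes
\begin{equation}\label{sub}
\D(\om)+\la\psi,\om\ra+\tfrac12\la\Q_k\om,\om\ra\to\min,\qquad \A_k\om=r,\quad\om\in\K .
\end{equation}
The multiplier of this problem is $b:=\beta^{k+1}-\bh$.

\begin{proof}[Proof of Theorem \ref{main1}]
Choose $\Delta$ so small that, when $e_\infty$ is small, \eqref{soc} applies to every point allowed by the localization. Let $\eps>0$ be any small number such that
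\begin{equation}\label{epsdef}
\|\psi\|_2\le\eps,\qquad |r|\le c\eps/4 .
\end{equation}
We shall prove that $e_2^{k+1}\le C\eps$, using Assumption \ref{Aqual} only for this value of $\eps$.

\smallskip
\noindent\textbf{Part I: existence.} By \eqref{res2}, the support functions of the compact convex sets $\A_k\K_\eps$ and $\A\K_\eps$ differ by at most $Ce_\infty\eps$ on unit vectors. Hence, for small $e_\infty$,
\begin{equation}\label{ball}
\A_k\K_\eps\supset B(c\eps/2).
\end{equation}
So $\K_\eps$ contains a feasible point of \eqref{sub}. It satisfies the localization by \eqref{interp}, and its cost is at most $C\eps^2$. By compactness, (LQ$_k$) has a solution.

\smallskip
\noindent\textbf{Part II: primal estimate.} Let $\om$ be any solution. Its cost is at most $C\eps^2$, and $|\A\om|\le|r|+Ce_\infty\|\om\|_2$. From \eqref{soc} and \eqref{res} we obtain
\[
\rho\|\om\|_2^2\le C\eps^2+\eps\|\om\|_2+Ce_\infty\|\om\|_2^2 .
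\]
Thus $\|\om\|_2\le C\eps$. By \eqref{interp}, the localization is inactive.

\smallskip
\noindent\textbf{Part III: multipliers.} By \eqref{ball}, $r$ is interior to $\A_k\K$. A separation argument therefore provides a multiplier $b$, that is,
\begin{equation}\label{VI}
\la g,\om'-\om\ra\ge0\quad\text{for all }\om'\in\K,\qquad g:=\hat g+\psi+\Q_k\om+b\nabla\G(\om^k).
\end{equation}
For any such $b\ne0$, choose $\om'\in\K_\eps$ with $\A_k\om'=-c\eps\,b^\top/(2|b|)$. Then
\begin{align*}
0&\le\D(\om')-\D(\om)+\la\psi+\Q_k\om,\om'-\om\ra+b(\A_k\om'-r)\\
&\le C\eps^2-c\eps|b|/4 .
\end{align*}
Hence $|b|\le C\eps$.

\smallskip
By \eqref{res} and \eqref{res2}, condition \eqref{epsdef} holds for every $\eps\ge Ce_\infty e_2$. This proves the first inequality of the theorem, and the second follows from \eqref{interp}. Since $e_2\le Ce_\infty$ and $e_\infty\le Ce_2^{2q/(2q+1)}$, induction shows that, for small $\delta$, the iterates stay in the region where the argument applies and converge.
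\end{proof}

\begin{remark}
If $\Q$ is coercive on the kernel of $\A$, then $\Q_k$ is coercive on the kernel of $\A_k$ for small $e_\infty$. In that case \eqref{sub} is strictly convex and the localization can be omitted.
\end{remark}

\section{Scalar Control Case}\label{SecScalar}

Throughout this section $m=1$.

\subsection{Projection on the Admissible Set}

We use the following form of Shadrin's theorem \cite{Sha}, established by Passenbrunner and Shadrin \cite{PS}.

\begin{theorem}\label{shadrin}
Let an interval be divided into consecutive subintervals $I_0,\dots,I_l$. Consider the $L^2$-orthogonal projector onto the splines of degree less than $q$ with simple knots at the division points. Its kernel satisfies
\[
|\kappa(t,s)|\le C\,\frac{\vartheta^{|i-j|}}{|I_{ij}|}\qquad(t\in I_i,\ s\in I_j),
\]
where $I_{ij}$ is the convex hull of $I_i\cup I_j$, and the constants $C$ and $\vartheta<1$ depend only on $q$.
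\end{theorem}

Let $\mu$ be a positive Lipschitz function on $[0,T']$, and let $\Pi$ be the metric projection onto $K$ in $L^2(\mu\,\dd t)$.

\begin{lemma}\label{Lproj}
For bounded functions $\phi,\phi'$ we have $\|\Pi\phi-\Pi\phi'\|_\infty\le C\|\phi-\phi'\|_\infty$. If $q=1$, the same inequality holds in the norm $\|\cdot\|_{1,1}$.
\end{lemma}

\begin{proof}
\textbf{Part I: linear projectors.} For a finite set $\mathcal T\subset(0,T)$, let $S_{\mathcal T}$ be the span of the functions $I^q\delta_\tau$, $\tau\in\mathcal T$. It consists of the splines with knots in $\mathcal T$ that vanish before the first knot. Let $P$ and $P^\mu$ be the orthogonal projectors onto $S_{\mathcal T}$ for the measures $\dd t$ and $\mu\,\dd t$ on $[0,T']$.

Extend functions by zero to $[-L,T']$, and extend $\mu$ by the constant $\mu_0$. Let $P_L$ be the projector of Theorem \ref{shadrin} on this interval, with knots $\mathcal T$. Its kernel satisfies $\int|\kappa(t,s)|\dd s\le C$ and $|t-s|\,|\kappa(t,s)|\le C$. Therefore, uniformly in $L$ and $\mathcal T$,
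\begin{equation}\label{comm}
\|P_L\phi\|_\infty\le C\|\phi\|_\infty,\qquad \|P_L(\mu\phi)-\mu P_L\phi\|_\infty\le C\|\phi\|_{L^1}.
\end{equation}
The first polynomial piece of $P_L\phi$ is bounded in $L^2(-L,0)$, so it tends to zero as $L\to\infty$. Passing to the limit in the orthogonality relations shows that $P_L\phi\to P\phi$ on $[0,T']$. Hence $P$ also satisfies \eqref{comm}.

Let $\chi:=P^\mu\phi$. Then $P\chi=\chi$ and $P(\mu\chi)=P(\mu\phi)$, so that
\[
\mu\chi=P(\mu\phi)-\big(P(\mu\chi)-\mu P\chi\big).
\]
Since $\|\chi\|_{L^1}\le C\|\chi\|_{L^2}\le C\|\phi\|_{L^2}$, we conclude that
\begin{equation}\label{lin}
\|P^\mu\phi\|_\infty\le C\|\phi\|_\infty,\quad\text{uniformly in }\mathcal T .
\end{equation}
If $q=1$, then $P^\mu\phi$ is zero before the first knot, and is a weighted mean of $\phi$ on each later interval. Its total variation is therefore at most $\|\phi\|_\infty+\operatorname{Var}\phi\le C\|\phi\|_{1,1}$.

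\smallskip
\noindent\textbf{Part II: approximation of $K$.} Divide $[0,T]$ into $N$ equal cells with midpoints $\tau_j$, and consider the polytope
\[
K_N:=\Big\{I^q\Big(\frac TN\sum_j\upsilon_j\delta_{\tau_j}-\uh\Big):\ |\upsilon_j|\le1\Big\}.
\]
Each of its faces is parallel to a space $S_{\mathcal T}$. The projection $\Pi_N$ onto $K_N$ is continuous. On the preimage of the relative interior of a face, which is a convex set, it coincides with the projection onto the affine hull of that face.

The segment from $\phi'$ to $\phi$ thus splits into finitely many pieces, on each of which $\Pi_N$ is affine with linear part of the form $P^\mu$. Summing \eqref{lin} over the pieces gives
\[
\|\Pi_N\phi-\Pi_N\phi'\|_\infty\le C\|\phi-\phi'\|_\infty .
\]
For $q=1$ the total variation is bounded in the same way.

Taking cell averages of controls shows that the Hausdorff distance between $K_N$ and $K$ is $O(1/N)$. Hence $\Pi_N\to\Pi$ pointwise in $L^2$. Both estimates pass to the limit by lower semicontinuity.
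\end{proof}

\subsection{Quadratic Convergence}

\begin{proof}[Proof of Theorem \ref{main2}]
We keep the notation of Section \ref{SecLQ}. Let $\om=(z_0,Y)$ be the new iterate and $u$ its control. We already know that
\begin{equation}\label{known}
\|\om\|_2+|b|\le Ce_\infty e_2 .
\end{equation}
Below, $g$, $\hat g$ and the other elements of $E_\infty$ stand for their functional components.

\smallskip
\noindent\textbf{Part I: choice of the weight.} The non-simple zeros of $\Phi$ form a compact set. Choose a neighborhood $O$ of this set in $[0,T]$ such that $R>0$ on $\overline O$. We may arrange that $[0,T]\setminus O$ is a finite union of nondegenerate closed intervals, at whose endpoints $\Phi\ne0$. These intervals contain finitely many zeros $\tau_1,\dots,\tau_l$ of $\Phi$, all of them simple. Choose a positive Lipschitz function $\mu$ on $[0,T']$ with $\mu=R$ on $O$.

\smallskip
\noindent\textbf{Part II: estimate outside $O$.} The switching function of the subproblem is
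\[
\Phi^+_t:=\int_t^{T'}\frac{(s-t)^{q-1}}{(q-1)!}\,g_s\,\dd s,
\]
and \eqref{VI} gives $u=-\operatorname{sign}\Phi^+$ where $\Phi^+\ne0$. The same formula with $\hat g$ in place of $g$ gives $\Phi$. By \eqref{res}, \eqref{known} and \eqref{interp}, $\|g-\hat g\|_\infty\to0$ as $e_\infty\to0$. Hence $\Phi^+$ is close to $\Phi$ in $W^{1,\infty}(0,T)$.

It follows that, on $[0,T]\setminus O$, the function $\Phi^+$ has exactly one zero $\tau_i^+$ near each $\tau_i$ and no other zero. On this set, $u-\uh$ vanishes except between $\tau_i$ and $\tau_i^+$, where it is constant and equal to $\pm2$.

On the remaining intervals, whose lengths are bounded below, $Y$ is a polynomial of degree less than $q$. There, $Y$ and its derivatives are bounded by $C\|\om\|_2$. The values of $Y^{(q-1)}$ on the two sides of the $i$th short interval differ by $2|\tau_i^+-\tau_i|$. Therefore $|\tau_i^+-\tau_i|\le C\|\om\|_2$, and the $W^{q,1}$ norm of $Y$ on $[0,T]\setminus O$ is at most $C\|\om\|_2$. The same bound holds on $(T,T')$, where $Y$ is a polynomial. Since $\mu-R$ vanishes on $O$,
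\begin{equation}\label{outside}
\|(\mu-R)Y\|_{1,1}\le C\|\om\|_2 .
\end{equation}

\smallskip
\noindent\textbf{Part III: uniform estimate.} Inequality \eqref{VI} and the inequality $\D\ge0$ say, respectively, that
\[
Y=\Pi(Y-g/\mu),\qquad 0=\Pi(-\hat g/\mu).
\]
By \eqref{split},
\begin{equation}\label{zeta}
g-\hat g=RY+\chi,\qquad \chi:=\C\om+\psi+(\Q_k-\Q)\om+b\nabla\G(\om^k).
\end{equation}
The two arguments of $\Pi$ thus differ by $((\mu-R)Y-\chi)/\mu$. Lemma \ref{Lproj}, together with \eqref{split}, \eqref{res} and \eqref{outside}, gives
\[
\|Y\|_\infty\le C\big(\|\om\|_2+|b|+e_\infty^2+e_\infty\|\om\|_\infty\big).
\]
We use \eqref{known} and absorb the last term to obtain $e_\infty^{k+1}\le Ce_\infty^2$.

If $q=1$, the same argument in the norm $\|\cdot\|_{1,1}$ gives
\[
\|Y\|_{1,1}\le C\big(\|\om\|_2+|b|+e_\infty\|\om^k\|_{1,1}+e_\infty\|\om\|_{1,1}+\|\om^k\|_{1,1}\|\om\|_\infty\big).
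\]
On $\K$, the norm $\|\om\|_{1,1}$ is equivalent to $|z_0|+\|u-\uh\|_{L^1}$. Also $e_2\le Ce_\infty\le Ce_u^k$ and $\|\om\|_\infty\le Ce_\infty^2$. Absorbing the term $e_\infty\|\om\|_{1,1}$ yields $e_u^{k+1}\le Ce_\infty e_u^k$.
\end{proof}

\subsection{Identification of the Structure}

Let $q=1$. Where $R>0$ we have $\ddot\Phi=R(\sigma-\uh)$, with the continuous function $\sigma:=\ph g_1^2(\xh)/R$. We say that $\uh$ has a \emph{regular structure} if it is a finite concatenation of bang and singular arcs and the following conditions hold:
\begin{itemize}
\item $\Phi\ne0$ at $0$, at $T$, and in the interior of the bang arcs;
\item each bang-to-bang switching occurs at a simple zero of $\Phi$;
\item $R>0$ and $|\sigma|<1$ on each closed singular arc.
\end{itemize}
These conditions imply Assumption \ref{ALC}. They correspond to those under which \cite{ABM} treats square shooting systems for a scalar control.

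\begin{theorem}\label{ident}
Let $m=q=1$, let Assumptions \ref{Aqual} and \ref{Agrowth} hold, and let $\uh$ have a regular structure with switching times $\hat T_j$. If $e_\infty^0$ is small enough, then every $u^k$ with $k\ge1$ has the same sequence of arcs as $\uh$. Its switching times satisfy $|T_j^k-\hat T_j|\le Ce_u^k$.
\end{theorem}

\begin{proof}
Away from the singular arcs the claim follows from Part II of the previous proof. Let $V$ be a slightly larger closed interval around a singular arc, on which $R>0$ and $|\sigma|\le1-\nu$ for some $\nu>0$.

The norm $\|\cdot\|_{1,\infty}$ is bounded on bounded subsets of $\K$. Hence \eqref{split}, \eqref{res} and Theorem \ref{main2} show that the function $\chi$ of \eqref{zeta} satisfies $\|\chi\|_{1,\infty}\le Ce_\infty$. Since $\dot\Phi^+-\dot\Phi=-(RY+\chi)$, we obtain
\[
\ddot\Phi^+=R(\sigma-u)+O(e_\infty)\quad\text{a.e.\ on }V .
\]
Thus $\ddot\Phi^+>0$ where $\Phi^+>0$, and $\ddot\Phi^+<0$ where $\Phi^+<0$. Consequently $|\Phi^+|$ has no positive local maximum in the interior of $V$, and its zero set in $V$ is an interval $V_0$, possibly empty or reduced to a point.

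On $V_0$ we have $u=\sigma+O(e_\infty)$, so $|u|\le1-\nu/2$. On each component of $V\setminus V_0$ the control is constant, and it agrees with $\uh$ at the endpoints of $V$. Therefore $|u-\uh|\ge\nu/2$ on the symmetric difference of $V_0$ and the singular arc. This set has measure at most $C\|u-\uh\|_{L^1}$, which is $O(e_\infty)$ by Theorem \ref{main2}. The result follows.
\end{proof}

One linear-quadratic problem thus determines which shooting system has to be solved. The later iterates approximate all its unknowns at a quadratic rate.

\section{Discretized Controls}\label{SecMesh}

Let $m$ and $q$ be arbitrary again. Take a partition of $[0,T]$ with steps at most $h$, and require all the controls in the algorithm to be constant on its cells. The differential equations are still integrated exactly. Each (LQ$_k$) is then a finite dimensional problem.

\begin{theorem}\label{mesh}
Under the hypotheses of Theorem \ref{main1}, if $e_\infty^0$ and $h$ are small enough, the discretized algorithm is well defined and
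\[
e_2^{k+1}\le C\big(e_\infty^k\,e_2^k+h\big),
\]
with constants independent of the partition. In particular, $e_2^k\le Ch$ after $O(\log\log(1/h))$ iterations.
\end{theorem}

\begin{proof}
For $\om\in\K$, let $\om^h$ be obtained by replacing the control by its cell averages. Then $\|\om^h-\om\|_\infty\le Ch$. We claim that
\begin{equation}\label{avg}
\D(\om^h)\le2\D(\om)+Ch^2 .
\end{equation}
Fix a component $\phi:=\Phi_i\in W^{2,\infty}$. On a cell where $0<\max|\phi|\le2\min|\phi|$, the control $\uh_i$ is constant and at a bound. Averaging then at most doubles $\int|\phi|\,|u_i-\uh_i|\dd t$.

On any other cell, $\max|\phi|\le2h\max|\dot\phi|$. Hence each point of that cell either satisfies $|\phi|\le Ch^2$ or belongs to $W:=\{|\phi|\le4h|\dot\phi|\}$. Put $\lambda:=(\phi^2+h^2\dot\phi^2)^{1/2}$. The function $\phi\dot\phi/\lambda$, set to zero where $\lambda=0$, is Lipschitz and bounded by $|\dot\phi|$. Almost everywhere on $\{\lambda\ne0\}$,
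\[
\frac{\dd}{\dd t}\frac{\phi\dot\phi}{\lambda}=\frac{h^2\dot\phi^4+\phi^3\ddot\phi}{\lambda^3}.
\]
Integration gives $\int_{\{\lambda\ne0\}} h^2\dot\phi^4\lambda^{-3}\dd t\le C$. On $W$ we have $\lambda\le5h|\dot\phi|$, so $\int_W|\dot\phi|\dd t\le Ch$ and $\int_W|\phi|\dd t\le Ch^2$. This proves \eqref{avg}.

Consequently, for small $\eps\ge C_0h$ with $C_0$ large, averaging maps $\K_{\eps/2}$ into $\K_\eps$. The image under $\A$ of the averaged set contains $B(c\eps/4)$, by comparison of support functions. So the discrete controls satisfy the inclusion of Assumption \ref{Aqual} for these $\eps$, with $c/4$ in place of $c$. The proof of Theorem \ref{main1} now applies with $\eps=C(e_\infty e_2+h)$.
\end{proof}

\section{Examples}\label{SecEx}

\subsection{A Chattering Problem}

Consider, with a fixed initial state,
\[
\int_0^T\cosh x_{1,t}\,\dd t+|x_T|^2\to\min,\qquad \dot x_1=x_2,\quad\dot x_2=u,\quad|u|\le1 .
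\]
After the running cost is added as a state, Assumption \ref{Aorder} holds with $q=2$, and $R=\cosh\xh_1\ge1$. On $[0,T]$ we have $Y=x_1-\xh_1$, and the cost is strongly convex with respect to $\|\cdot\|_2$. All the hypotheses of Theorem \ref{main2} therefore hold, for every initial state and every $T$.

This problem is a higher order perturbation of Fuller's. For small nonzero initial states and large $T$, its solution reaches the origin after infinitely many switchings, see \cite{ZB}. No finite sequence of arcs describes it, and yet Newton's method converges quadratically.

\subsection{Noncommuting Inputs}

Let $T=1$ and $m=2$. Consider the system
\[
\dot y=u,\qquad \dot\alpha=y_1u_2-y_2u_1,\qquad \dot\theta=0,
\]
with $y_0=0$, $\alpha_0=0$ and $\theta$ free, and the cost
\[
J=\|y\|_{L^2}^2+|y_T|^2+\theta^2+\theta\alpha_T .
\]
Since $|\alpha_T|\le\sqrt2\,\|y\|_{L^2}$, the point $(\theta,u)=(0,0)$ satisfies quadratic growth with $q=1$. The constraints only fix initial values, but the two input fields do not commute.

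Start from $(\theta,u)=(\eps,0)$, with $\eps=2/N$ and $N$ a large integer. Up to a constant, the subproblem minimizes
\[
\|y\|_{L^2}^2+|y_T|^2+\theta^2+\eps\alpha_T .
\]
Let $y$ run $N$ times, clockwise and at unit speed, around the square $[0,\eps/8]^2$. Then $\alpha_T=-\eps/16$ and $|y|^2\le\eps^2/32$. With $\theta=0$, the value is at most $-\eps^2/32$. Every solution of the subproblem therefore has $|\alpha_T|\ge\eps/32$, and so $\|y\|_{L^2}\ge\eps/46$. The new error is of the same order as the initial one. Hence the estimate of Theorem \ref{main1} is false without Assumption \ref{Aorder}.

\section{Conclusions}\label{SecConc}

For a scalar control, quadratic convergence depends on growth, qualification and the Legendre-Clebsch condition, and not on the structure of the optimal control. That structure may be infinite. When it is regular, Newton's method finds it in one step and so provides the starting data for shooting.

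The results are local, although the neighborhood is a weak one, and each iteration requires the solution of a linear-quadratic problem with control bounds. Two questions are left open. For several commuting inputs we have proved the order $2-1/(2q+1)$, and we do not know whether it can always be raised to two. For noncommuting inputs, the last example shows that the method itself has to be modified.

\end{document}
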